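\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{thmintro}{Theorem}
\newtheorem{queintro}[thmintro]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

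\title[Canonical maps of subvarieties of abelian varieties]{Birationality of the canonical map of smooth subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K12, 14E05, 14K25, 14J40, 32Q20}

\begin{document}

\begin{abstract}
The canonical map of a curve of genus at least two is birational unless the curve is hyperelliptic. We extend this theorem to varieties of general type of any dimension with globally generated cotangent bundle, in particular to smooth subvarieties of general type of abelian varieties. Once theta divisors are split off as direct factors, the canonical map is birationally the quotient by an abelian group of automorphisms. If the variety does not cover a product, this group is cyclic of order at most $6$. For smooth ample divisors in abelian varieties we obtain a complete classification: the canonical map is birational, except for theta divisors and for explicit divisors of type $(1,\dots,1,d)$ with $d=2,3,4$, where it has degree $2$. We also prove an analogue for abelian varieties of Zak's theorem on the birationality of the Gauss map.
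\end{abstract}

\maketitle

\section*{Introduction}

The subject of this work is the canonical map $\phi_X$ of a smooth complex projective variety $X$ of general type whose cotangent bundle is globally generated. This class contains the curves of genus at least $2$, the smooth ample divisors in abelian varieties, and all smooth subvarieties of general type of abelian varieties. The map $\phi_X$ is a finite morphism, and the first question about it is whether it is birational onto its image.

There are two evident obstructions. The first is an automorphism acting trivially on $|K_X|$, such as the hyperelliptic involution. The second comes from \emph{theta divisors}, by which we always mean smooth divisors of dimension $n\geq 2$ defining a principal polarization. Their canonical map is a covering of $\PR^n$ of degree $(n+1)!$. Our main result says that there is no other obstruction. We call $X$ \emph{indecomposable} if it is not a finite \'etale cover of a product of two varieties of positive dimension. This holds, for instance, if $\Alb(X)$ is simple or if $X$ is an ample divisor in an abelian variety.

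\begin{thmintro}\label{main}
Let $X$ be a smooth projective variety of general type, of dimension $n\geq 2$, with globally generated cotangent bundle.
\begin{itemize}
\item[1)] Assume that no direct factor of $X$, including $X$ itself, is a theta divisor. Then $\phi_X$ is the quotient by a finite abelian group $G$ of automorphisms of $X$, followed by a finite morphism which is birational onto its image.
\item[2)] If moreover $X$ is indecomposable, then $G$ acts faithfully by scalars on $H^0(X,\Omega^1_X)$ and is cyclic of order $1,2,3,4$ or $6$. Its order is at most $2$ unless $n\geq 3$ and $\Alb(X)$ is isogenous to a power of an elliptic curve with $j=0$ or $j=1728$.
\item[3)] In all cases $\deg\phi_X\leq (n+1)!$, with equality if and only if $X$ is a theta divisor.
\end{itemize}
\end{thmintro}

The canonical map of a product is the product of the canonical maps of the factors, so 1) describes $\phi_X$ for every $X$ in our class. If $\Alb(X)$ is simple, there are just three possibilities: $X$ is a theta divisor, or $\phi_X$ is birationally the quotient by an involution acting as $-1$ on $1$-forms, or $\phi_X$ is birational. We do not know whether the orders $3$, $4$ and $6$ in 2) occur.

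Our starting point is the case of ample divisors. Catanese and Schreyer \cite{CS} showed that a general surface of type $(1,1,2)$ in an abelian threefold has birational canonical map, whereas the \'etale double cover of a theta divisor has canonical map of degree $2$. In his work on very ampleness in type $(1,2,2)$, Cesarano \cite[Section 2]{Ces} analysed the canonical map of the \'etale bidouble covers of a general theta divisor. Catanese and Cesarano \cite{CC} then proved that $\phi_X$ is birational for a \emph{general} pair $(A,X)$ of any non-principal type, and a second proof is given in \cite{Cat}. They point out that the answer depends on $X$ and not only on its type, which leaves the following question.

\begin{queintro}\label{que}
Which smooth ample divisors in abelian varieties have non-birational canonical map?
\end{queintro}

Let $X\subset A$ be an ample divisor of type $(d_1,\dots,d_g)$, and put $d=d_1\cdots d_g=h^0(A,\OC_A(X))$. We call $X$ \emph{hyperelliptic} if $d\geq 2$ and, for a suitable choice of the origin of $A$, the divisor $X$ is symmetric and every rational function in $H^0(A,\OC_A(X))$ is the sum of a constant and an odd function. In other words, the equation of $X$ is, up to a scalar, the only theta function of its parity.

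\begin{thmintro}\label{divisors}
Let $X$ be a smooth ample divisor in an abelian variety of dimension $g\geq 3$. The degree of $\phi_X$ is $g!$ if $d=1$, it is $2$ if $X$ is hyperelliptic, and it is $1$ in all other cases.

Hyperelliptic divisors are of type $(1,\dots,1,d)$ with $d\in\{2,3,4\}$, and a linear system contains only finitely many of them. Smooth ones exist on the general polarized abelian variety of each of these three types.
\end{thmintro}

Thus every smooth surface of type $(1,2,2)$, and every smooth ample divisor with $d\geq 5$, has birational canonical map. The exceptions are the higher dimensional versions of the hyperelliptic curves on abelian surfaces, which were studied in \cite{BS,BO}.

Both theorems rest on a property of the Gauss map $\gamma\colon X\to\Gr(n,T_0A)$ of a smooth subvariety $X\subset A$, which is a linear projection of $\phi_X$. For a smooth non-linear subvariety of projective space, Zak's theorem \cite{Zak} says that the Gauss map is finite and birational. For smooth subvarieties of general type of abelian varieties, generic finiteness is due to Griffiths and Harris \cite{GH} and finiteness to Ran \cite{Ran}. We supply the birationality statement. A \emph{homothety} of $X\subset A$ is an automorphism of $X$ which multiplies all $1$-forms coming from $A$ by the same scalar. Homotheties preserve $\gamma$.

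\begin{thmintro}\label{gauss}
Let $X\subset A$ be a smooth indecomposable subvariety of general type, of dimension $n\geq2$. Assume that $X$ lies in no translate of a proper abelian subvariety and is invariant under no non-zero translation. Let $H$ be its group of homotheties.
\begin{itemize}
\item[1)] If $X$ has codimension at least $2$, then $X/H\to\gamma(X)$ is birational.
\item[2)] If $X$ is a divisor, then the covering $X/H\to\PR^n$ has primitive monodromy group.
\end{itemize}
\end{thmintro}

The assumption on translations is harmless, since one can divide by the stabilizer of $X$. Unless $A$ is isogenous to a power of one of the two elliptic curves above, $H$ has order $2$ or $1$, according to whether a translate of $X$ is symmetric or not. For the general theta divisor the monodromy group in 2) is the full symmetric group, by a theorem of Debarre on which the proof in \cite{CC} relies. Kr\"amer \cite[Conjecture 8]{Kr} conjectured that the monodromy group of the Gauss map is always close to a certain Weyl group. Theorem \ref{gauss} requires no generality assumption, but it does not determine the group.

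The arguments of \cite{CC,Cat} deform special divisors, and so they only reach the general one. We work instead on a fixed $X$. We combine the trace of holomorphic forms, used for canonical maps by Beauville \cite{Bea}, with the parallelism of holomorphic tensors for the K\"ahler--Einstein metric, used for uniformization questions in \cite{CD}, among other places. The new ingredient is the tensor to which these tools are applied: the trace of $df\otimes df^{-1}$, where $f$ is a finite map through which $\gamma$ factors.

The paper has five sections. Section \ref{prelim} recalls the results we quote and decomposes $X$ into indecomposable factors. Section \ref{factor} contains the central step, the description of all factorizations of the Gauss map of an indecomposable variety. In Section \ref{indec} we deduce Theorem \ref{gauss} and the indecomposable case of Theorem \ref{main}. Section \ref{div} answers Question \ref{que}, and Section \ref{general} completes the proof of Theorem \ref{main}.

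\section{Preliminaries and notations}\label{prelim}

We work over $\C$, and varieties are irreducible. We write $h^{p,0}=h^0(X,\Omega^p_X)$, $q=h^{1,0}$ and $p_g=h^0(X,K_X)$.

\begin{defn}
An \emph{immersed variety} is a smooth projective variety $X$ of general type, of dimension $n\geq1$, with a morphism $a\colon X\to A=V/\Lambda$ to an abelian variety, such that the differential of $a$ is everywhere injective and $a(X)$ lies in no translate of a proper abelian subvariety.
\end{defn}

A smooth projective variety of general type admits such a morphism exactly when $\Omega^1_X$ is globally generated, and then the Albanese map is one. We regard $da$ as a $1$-form with values in $V$. The condition on $a(X)$ means that $V^*\to H^0(X,\Omega^1_X)$ is injective. Equivalently, the spaces $da(T_xX)$ span $V$ when $x$ runs over any non-empty open set. The \emph{Gauss map} is
\[
\gamma\colon X\longrightarrow \Gr(n,V),\qquad x\longmapsto da(T_xX).
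\]
In Pl\"ucker coordinates it is given by the image of $\bigwedge^nV^*$ in $H^0(X,K_X)$. The image $a(X)$ is invariant under no subtorus of positive dimension, since $X$ has no non-zero vector field. Hence $\gamma$ is finite (\cite{Ran}, \cite[Proposition 3.1]{Deb}). Therefore $K_X$ is ample and globally generated, $\phi_X$ is a finite morphism, and $\gamma$ factors through $\phi_X$.

We use the following facts from K\"ahler geometry.

\begin{thm}\label{KE}
Let $X$ be a smooth projective variety with $K_X$ ample.
\begin{itemize}
\item[a)] \textup{(Aubin, Yau; Kobayashi \cite{Kob}.)} There is a unique K\"ahler--Einstein metric on $X$ with Einstein constant $-1$. Every holomorphic section of $\End(T_X)^{\otimes r}$ is parallel.
\item[b)] \textup{(de Rham, Berger, Simons; see \cite[Chapter 10]{Besse}.)} The universal cover of $X$ is a product of irreducible K\"ahler manifolds $M_i$, which are permuted by the deck transformations. Each $M_i$ either has holonomy $U(\dim M_i)$ or is an irreducible bounded symmetric domain of rank at least $2$.
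\item[c)] \textup{(Matsushima \cite{Mat}.)} If the universal cover of $X$ is an irreducible bounded symmetric domain of rank at least $2$, then $q(X)=0$.
\end{itemize}
\end{thm}

We also need three results from generic vanishing theory.

\begin{thm}\label{GV}
Let $X$ be a smooth projective variety with a morphism $a\colon X\to A$ to an abelian variety which is generically finite onto its image.
\begin{itemize}
\item[a)] \textup{(\cite{GL}, \cite[Remark 1.6]{EL}.)} For general $\alpha\in\Pic^0(A)$ and $i>0$ one has $H^i(X,K_X\otimes a^*\alpha)=0$.
\item[b)] \textup{(\cite[Theorem 3]{EL}.)} If the Albanese image of $X$ is invariant under no subtorus of positive dimension, then $\chi(K_X)>0$.
\item[c)] \textup{(\cite[Proposition 3.1]{BLNP}.)} Assume that $q>\dim X$, that $\chi(K_X)=1$, and that $H^i(X,K_X\otimes\alpha)=0$ for all $i>0$ and all non-trivial $\alpha\in\Pic^0(X)$. Then the Albanese map is birational onto a divisor defining a principal polarization. This divisor is normal by \cite[Theorem 1]{EL}.
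\end{itemize}
\end{thm}

\begin{lem}\label{etale}
Let $X$ be an immersed variety.
\begin{itemize}
\item[1)] For every torsion line bundle $\beta$ one has $H^0(X,K_X\otimes\beta)\neq0$.
\item[2)] A connected finite \'etale cover $\pi\colon Z\to X$ with $p_g(Z)=p_g(X)$ is an isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
By Theorem \ref{GV} b) we have $\chi(K_X)>0$. The bundle $K_X\otimes\beta$ is a direct summand of the direct image of the canonical bundle of an \'etale cover. Applying Theorem \ref{GV} a) to this cover, we get $h^0(K_X\otimes\beta\otimes a^*\alpha)=\chi(K_X)>0$ for general $\alpha$. Now 1) follows by semicontinuity.

For 2), let $\omega$ be a holomorphic $p$-form on $Z$ with trace zero. For each holomorphic $(n-p)$-form $\eta$ on $X$, the canonical form $\omega\wedge\pi^*\eta$ has trace zero, so it vanishes by hypothesis. Since $\Omega_X^{n-p}$ is globally generated, $\omega=0$. Thus $Z$ and $X$ have the same numbers $h^{p,0}$, and $\chi(K_X)=\chi(K_Z)=\deg\pi\cdot\chi(K_X)$.
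\end{proof}

\begin{prop}\label{decomposition}
Let $X$ be an immersed variety. There is a finite \'etale morphism
\[
p=(p_1,\dots,p_k)\colon X\longrightarrow X_1\times\dots\times X_k,
\]
where each $X_i$ is an immersed variety with restricted holonomy $U(n_i)$, $n_i=\dim X_i$, such that $H^0(X,\Omega^1_X)=\bigoplus_i p_i^*H^0(X_i,\Omega^1_{X_i})$. In particular, $X$ is indecomposable if and only if its restricted holonomy is $U(n)$.
\end{prop}

\begin{proof}
Let $a$ be the Albanese map, and let $M_1\times\dots\times M_k$ be the universal cover of $X$, as in Theorem \ref{KE} b). On a finite \'etale cover of $X$ the tangent bundle splits accordingly as $\bigoplus T_i$. Write $da=\sum\alpha_i$ there, with $\alpha_i$ vanishing on $T_j$ for $j\neq i$. Each $\alpha_i$ is holomorphic, hence closed, so on the universal cover it is the pullback of a form on $M_i$. Therefore
\[
\gamma(x_1,\dots,x_k)=\gamma_1(x_1)\oplus\dots\oplus\gamma_k(x_k),\qquad \gamma_i(x_i):=\alpha_i(T_{x_i}M_i).
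\]
If a deck transformation carried $T_i$ to $T_j$ with $j\ne i$, there would be points with $\gamma_i(x_i)=\gamma_j(x_j)$, and this sum would not always be direct. So $T_X=\bigoplus T_i$ already on $X$. Correspondingly $V=\bigoplus V_i$, where $V_i^*=H^0(X,T_i^\vee)$, and $V_i$ is spanned by the spaces $\gamma_i(x_i)$.

Since $\gamma$ is finite, each $\gamma_j$ has discrete fibres on $M_j$. Hence the leaves of $T_i$ in $X$ are the connected components of the fibres of $(\gamma_j)_{j\neq i}$, and they are compact. Such a leaf generates, after translation, an abelian subvariety $A_i\subset A$ with tangent space $V_i$. Put $B_i=A/\sum_{j\neq i}A_j$. The map $X\to B_i$ has differential $\alpha_i$, of constant rank $n_i=\dim M_i$. Let $X\xrightarrow{p_i}X_i\to B_i$ be its Stein factorization.

On the universal cover, $p_i$ factors through a surjective and locally injective map $M_i\to X_i$. Since $X_i$ is normal of dimension $n_i$, this map is a local isomorphism. Thus $X_i$ is smooth, $X_i\to B_i$ has injective differential, and $p$ is \'etale. It follows that $K_{X_i}$ is ample, that $M_i$ is the universal cover of $X_i$, and that $p_i^*H^0(X_i,\Omega^1_{X_i})=V_i^*$.

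By uniqueness, the K\"ahler--Einstein metric of an \'etale cover of a product is the pullback of the product metric. So $X_i$ has restricted holonomy $U(n_i)$, by Theorem \ref{KE} b) and c). The same remark shows that a decomposable variety has reducible restricted holonomy, which gives the last assertion.
\end{proof}

\begin{rmk}\label{indecrmk}
The variety $\Alb(X)$ is isogenous to $\prod\Alb(X_i)$, and $q(X_i)\geq n_i+1$. Hence $X$ is indecomposable if $\Alb(X)$ is simple or if $q(X)=n+1$. By the Lefschetz theorem, the latter holds for a smooth ample divisor of dimension $n\geq 2$ in an abelian variety.
\end{rmk}

\section{On the factorizations of the Gauss map}\label{factor}

A \emph{factorization} of the Gauss map is a pair of morphisms
\[
X\xrightarrow{\ f\ }Y\xrightarrow{\ h\ }\Gr(n,V),\qquad h\circ f=\gamma,
\]
with $Y$ normal and $f$ finite and surjective. We denote by $Y^\circ$ the smooth locus of $Y$ and put $X^\circ=f^{-1}(Y^\circ)$. The complement of $X^\circ$ has codimension at least $2$. We say that $f$ is \emph{quasi-\'etale} if it is \'etale on $X^\circ$.

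\begin{thm}\label{key}
Let $X$ be an indecomposable immersed variety of dimension $n\geq2$, and let $\gamma=h\circ f$ be a factorization. Then either $f$ is quasi-\'etale, or $\dim V=n+1$ and $h\colon Y\to\PR^n$ is an isomorphism.
\end{thm}

The idea is the following. There are two bundles of rank $n$ on $Y^\circ$: its tangent bundle, and the pullback $\EC$ of the tautological bundle. Each sheet of $f$ gives a homomorphism from $\EC$ to $T_Y$. We average these to obtain a holomorphic tensor, and the holonomy of $X$ leaves only five possible shapes for it. The symmetry of the second fundamental form excludes three of them. The other two give the two cases of the theorem.

We begin with the linear algebra. Let $E$ and $T$ be vector spaces of dimension $n\geq2$. A tensor $\Xi=\sum_j u_j\otimes u_j'$ in $\Hom(E,T)\otimes\Hom(T,E)$ defines two linear maps:
\begin{align*}
\kappa&\colon\End(E)\to\End(T), & \kappa(\varphi)&=\textstyle\sum_j u_j\,\varphi\, u_j',\\
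P&\colon\Hom(E,T)\to\Hom(E,T), & P(v)&=\textstyle\sum_j\tr(u_j'v)\,u_j .
\end{align*}
For $t\in T$ and $\lambda\in E^*$ we write $t\otimes\lambda$ for the map $e\mapsto\lambda(e)t$. Then
\begin{equation}\label{Pkappa}
P(t\otimes\lambda)(e)=\kappa(e\otimes\lambda)(t).
\end{equation}
We regard $\Sym^2E^*$ and $\bigwedge^2E^*$ as subspaces of $\Hom(E,E^*)$.

\begin{lem}\label{shapes}
Assume that $\kappa(\id)=m\cdot\id$ with $m\neq0$, and that for every $r\geq 1$ the multilinear form $\tr(\kappa(\varphi_1)\cdots\kappa(\varphi_r))$ on $\End(E)$ is invariant under conjugation by $GL(E)$. Then either $P$ is invertible, or $P$ is a non-zero multiple of a projector whose image is one of the following:
\begin{itemize}
\item[(a)] the line spanned by an isomorphism $w\colon E\to T$;
\item[(b)] $w\circ\Sym^2E^*$, for an isomorphism $w\colon E^*\to T$;
\item[(c)] $w\circ\slg(E)$, for an isomorphism $w\colon E\to T$, with $n\geq3$;
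\item[(d)] $w\circ\bigwedge^2E^*$, for an isomorphism $w\colon E^*\to T$, with $n\geq3$.
\end{itemize}
The characteristic polynomial of $P$ determines which of these five cases occurs.
\end{lem}

\begin{proof}
The restriction of $\kappa$ to $\slg(E)$ makes $T$ a module over the tensor algebra $R$ of the vector space $\slg(E)$. The group $SL(E)$ acts on $R$ by conjugation, and by hypothesis it fixes the character of $T$. The character determines the composition factors. So $SL(E)$ permutes their isomorphism classes, and it fixes each class because it has no proper subgroup of finite index.

Let $T'$ be a composition factor. The map $R\to\End(T')$ is surjective by Burnside's theorem, and its kernel is stable under $SL(E)$. Hence the Lie algebra $\slg(E)$ acts on $\End(T')$ by derivations. These are inner, so we obtain a representation $\slg(E)\to\slg(T')$. For this representation, the map $\kappa'\colon\slg(E)\to\End(T')$ induced by $\kappa$ is equivariant.

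Suppose that all these representations are trivial. Then all the maps $\kappa'$ vanish, so $\kappa(\slg(E))$ maps each term $T_j$ of a composition series into the previous term $T_{j-1}$. By \eqref{Pkappa}, the operator $P-\frac mn\id$ maps $\Hom(E,T_j)$ into $\Hom(E,T_{j-1})$. Hence $P$ is invertible.

Suppose now that one of them is not trivial. A non-trivial representation of $\slg(E)$ has dimension at least $n$, with equality only for $E$ and $E^*$. So $T$ is a simple $R$-module, and an isomorphism $w$ identifies it with $E$ or $E^*$ as a representation. By Schur's lemma there are constants $b$ and $c$ such that, respectively,
\[
\kappa(\varphi)=c\,\varphi+b\tr(\varphi)\,\id\qquad\text{or}\qquad\kappa(\varphi)=c\,{}^t\varphi+b\tr(\varphi)\,\id .
\]
Here $c\neq0$, because $T$ is simple. By \eqref{Pkappa} we have, respectively,
\[
P(v)=c\tr(v)\,\id+b\,v\qquad\text{or}\qquad P(v)=c\,{}^tv+b\,v .
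\]
If $P$ is not invertible, then $b=0$ or $b=-nc$ in the first case, which gives (a) or (c). In the second case $b=\pm c$, which gives (b) or (d). For $n=2$ the representations $E$ and $E^*$ are isomorphic, so we may assume that we are in the second case, and then (d) is an instance of (a).

Finally, the number of non-zero eigenvalues of $P$ is $n^2$, $1$, $\binom{n+1}2$, $n^2-1$ or $\binom n2$. These numbers are distinct for the cases allowed by the given $n$.
\end{proof}

Let $\beta\colon T\times E\to N$ be a bilinear map to a vector space $N$. We call $v\in\Hom(E,T)$ \emph{symmetric} if $\beta(ve,e')=\beta(ve',e)$ for all $e,e'\in E$.

\begin{lem}\label{symmetric}
If all elements of $\Hom(E,T)$, or of a subspace of type \textup{(c)} or \textup{(d)}, are symmetric, then $\beta=0$. If all elements of a subspace of type \textup{(b)} are symmetric, then there is $\nu\in N$ with $\beta(w\lambda,e)=\lambda(e)\nu$ for all $\lambda\in E^*$ and $e\in E$.
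\end{lem}

\begin{proof}
We may assume $N=\C$ and view $\beta$ as a linear map $\rho\colon T\to E^*$. Then $\sum t_j\otimes\lambda_j$ is symmetric if and only if $\sum\rho(t_j)\wedge\lambda_j=0$.

For each $t$, the space $\Hom(E,T)$ contains $t\otimes\lambda$ for two linearly independent $\lambda$, and so does a space of type (c). In these cases $\rho(t)=0$. For type (d) we get $\rho w\mu\wedge\lambda+\mu\wedge\rho w\lambda=0$ for all $\lambda,\mu$. Since $\mathfrak{gl}(E^*)$ acts faithfully on $\bigwedge^2E^*$ when $n\geq3$, again $\rho=0$. For type (b) we get $\rho w\lambda\wedge\lambda=0$ for all $\lambda$, so $\rho w$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $m=\deg f$. Let $\EC\subset V\otimes\OC_Y$ be the pullback under $h$ of the tautological subbundle, and let $\NC$ be the quotient. On $Y^\circ$ the differential of $h$ is the bilinear map
\[
\beta\colon T_Y\times\EC\longrightarrow\NC,\qquad \beta(t,e)=\partial_te \bmod\EC .
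\]
The form $da$ identifies $T_X$ with $f^*\EC$. For $x\in X^\circ$ and $y=f(x)$ put
\[
u_x=df_x\circ(da_x)^{-1}\in\Hom(\EC_y,T_yY).
\]
Lift $a$ locally to $V$, and denote by subscripts its derivatives in local coordinates on $X$. Then $\beta(u_xa_i,a_j)$ is the class of $a_{ij}$ in $\NC_y$. Hence $u_x$ is symmetric with respect to $\beta_y$.

\smallskip
\emph{Step 1: the tensor.} For $y\in Y^\circ$ outside the branch locus of $f$ we set
\[
\Xi_y=\sum_{x\in f^{-1}(y)}u_x\otimes u_x^{-1}.
\]
We claim that $\Xi$ extends holomorphically to $Y^\circ$. Choose frames of $\EC$ and $T_Y$ on an open set $U\subset Y^\circ$. The entries of $u_x$ are holomorphic functions $\psi$ on $f^{-1}(U)$. The components of $da$ in the frame of $\EC$ are holomorphic $1$-forms $\alpha$ on $f^{-1}(U)$, and the rows of $u_x^{-1}$ are the covectors $\alpha_x\circ df_x^{-1}$. So the entries of $\Xi$ are the coefficients of the traces under $f$ of the holomorphic $1$-forms $\psi\alpha$. The trace of a holomorphic form under a finite map of manifolds is holomorphic, and the claim follows.

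\smallskip
\emph{Step 2: its shape.} Let $\kappa$ and $P$ be the bundle maps on $Y^\circ$ defined by $\Xi$. Outside the branch locus $\kappa(\id)=m\cdot\id$, and the image of $P$ consists of symmetric elements. By continuity both statements hold on all of $Y^\circ$.

The form $\tr(\kappa(\varphi_1)\cdots\kappa(\varphi_r))$ pulls back to a holomorphic section of $(\End(T_X)^\vee)^{\otimes r}\cong\End(T_X)^{\otimes r}$ on $X^\circ$. It extends to $X$ by Hartogs' theorem, and it is parallel by Theorem \ref{KE} a). By Proposition \ref{decomposition} its value at each point is invariant under $U(n)$, hence under $GL(n,\C)$. Thus Lemma \ref{shapes} applies at every point of $Y^\circ$.

The coefficients of the characteristic polynomial of $P$ are holomorphic functions on $Y^\circ$, hence constant. So the same case of Lemma \ref{shapes} occurs at all points. Since $h$ is finite, $\beta$ is not identically zero. By Lemma \ref{symmetric}, the case is (a) or (b).

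\smallskip
\emph{Step 3: in case \textup{(a)}, $f$ is quasi-\'etale.} The image of $P$ is a line subbundle of $\mathcal{H}om(\EC,T_{Y^\circ})$, and its local generators $w$ are symmetric isomorphisms. Regard $\vartheta=w^{-1}$ as a $1$-form with values in $V$. For vector fields $t,t'$ we have
\[
d\vartheta(t,t')\bmod\EC=\beta(t,\vartheta t')-\beta(t',\vartheta t)=0 .
\]
So $d\vartheta$ takes values in $\EC$, and we can define a local holomorphic $1$-form $\eta_w$ by
\[
\eta_w(t)=\frac1{n-1}\tr\bigl(t'\mapsto w(d\vartheta(t,t'))\bigr).
\]
Replace $w$ by $\psi^{-1}w$, where $\psi$ is an invertible function. Then $w(d\vartheta(t,t'))$ changes by $d\log\psi(t)\,t'-d\log\psi(t')\,t$, so $\eta_w$ changes by $d\log\psi$. At the same time the function $J_w(x)=\det(w^{-1}u_x)$ is multiplied by $f^*\psi^n$. Therefore the forms
\[
d\log J_w-n\,f^*\eta_w
\]
glue to a meromorphic $1$-form on $X^\circ$.

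The functions $J_w$ are local equations of the ramification divisor $D$ of $f$ on $X^\circ$. A general complete intersection curve $C$ of very ample divisors on $X$ lies in $X^\circ$. The sum of the residues of our form on $C$ is $D\cdot C$. By the residue theorem $D\cdot C=0$, and so $D=0$.

\smallskip
\emph{Step 4: in case \textup{(b)}, $Y=\PR^n$.} By Lemma \ref{symmetric}, at each $y\in Y^\circ$ we have $\beta_y(w\lambda,e)=\lambda(e)\nu$ for some $\nu\in\NC_y$. In particular, $dh_y$ is either injective or zero.

Near a general point of $X$, the maps $u_x$ are invertible and $\nu\neq0$. Lifting $\nu$ to a holomorphic function with values in $V$, we can write
\[
a_{ij}\equiv b_{ij}\,\nu \pmod{\langle a_1,\dots,a_n\rangle}
\]
with an invertible matrix $(b_{ij})$. Let $W=\langle a_1,\dots,a_n,\nu\rangle$. Differentiation gives $a_{ijk}\equiv b_{ij}\nu_k$ modulo $W$, hence $b_{ij}\nu_k\equiv b_{ik}\nu_j$. Multiplying by the inverse matrix we get $\delta_{lj}\nu_k\equiv\delta_{lk}\nu_j$, and the choice $l=j\neq k$ shows that $\nu_k\in W$. So $W$ is a constant subspace of $V$. It contains the tangent spaces, so $W=V$ and $\dim V=n+1$.

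Now $h\colon Y\to\PR^n$ is finite and surjective. At a general point of a ramification divisor, $dh$ would have rank $n-1$, and so it would be neither injective nor zero. Thus $h$ is \'etale by purity of the branch locus, and it is an isomorphism.
\end{proof}

\section{On the Gauss map and the canonical map of an indecomposable variety}\label{indec}

Let $X$ be an immersed variety, and let $\sigma\colon U\to U'$ be a biholomorphism between non-empty connected open subsets of $X$. We say that $\sigma$ is \emph{affine} if $\sigma^*da=\zeta\circ da$ for some $\zeta\in GL(V)$. The \emph{linear part} $\zeta$ is unique, and the condition can be checked on any smaller open set. If $\zeta$ is a scalar, we call $\sigma$ a \emph{homothety} of ratio $\zeta$. A \emph{local symmetry} of a finite morphism $f\colon X\to Y$ is such a biholomorphism $\sigma$ with $f\circ\sigma=f$.

\begin{lem}\label{homothety}
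Let $X$ be indecomposable, and let $\gamma=h\circ f$ be a factorization with $f$ quasi-\'etale. Let $\epsilon$ be an automorphism of $Y$ with $h\circ\epsilon=h$. Then every $\sigma$ with $f\circ\sigma=\epsilon\circ f$ is a homothety. In particular, the local symmetries of $f$ are homotheties.
\end{lem}

\begin{proof}
Let $\Gamma$ be the normalization of the component of $\{(x,x')\mid f(x')=\epsilon f(x)\}$ which contains the graph of $\sigma$. The projections $\pi_1,\pi_2\colon\Gamma\to X$ are finite, and \'etale over $X^\circ$. By purity they are \'etale. Since $\gamma\pi_1=\gamma\pi_2$, the forms $\pi_1^*da$ and $\pi_2^*da$ identify $T_\Gamma$ with the same subbundle of $V\otimes\OC_\Gamma$. They differ therefore by a holomorphic automorphism of $T_\Gamma$. This automorphism is parallel, and $\Gamma$ has restricted holonomy $U(n)$, so it is a constant scalar.
\end{proof}

\begin{lem}\label{galois}
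Let $X$ be an immersed variety, and let $f\colon X\to Y$ be a finite morphism onto a normal variety, all of whose local symmetries are affine. Then $f$ factors as $X\to X'\to Y$, where:
\begin{itemize}
\item[1)] $X\to X'$ is \'etale and $da$ descends to $X'$;
\item[2)] $X'\to Y$ is the quotient by a finite group $G$, and the rule $g^*da=\zeta(g)\circ da$ embeds $G$ in $GL(V)$. Each $\zeta(g)$ is the linear part of a local symmetry of $f$.
\end{itemize}
If $Y$ is the normalization of the canonical image of $X$, then $X=X'$.
\end{lem}

\begin{proof}
Let $\pi\colon Z\to X$ be the normalization of $X$ in the Galois closure of $\C(X)/\C(Y)$. Let $G_X\subset G_Y$ be the Galois groups of $Z$ over $X$ and over $Y$. Near a general point, each $g\in G_Y$ induces a local symmetry of $f$. Hence $g^*\pi^*da=\zeta(g)\circ\pi^*da$ for a homomorphism $\zeta\colon G_Y\to GL(V)$. Its kernel $G'$ contains $G_X$. We put $X'=Z/G'$ and $G=G_Y/G'$.

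For $g\in G'$ the map $a\pi g-a\pi\colon Z\to A$ is constant. If $g$ fixes a point $z$, the constant is zero. Since $a$ is locally injective, we then have $\pi g=\pi$ near $z$, and so $g\in G_X$. Thus every point of $Z$ has the same stabilizer in $G_X$ and in $G'$, which means that $X\to X'$ is \'etale. The form $da$ descends because it is $G'$-invariant. This proves 1) and 2).

In particular, $X'$ is of general type and has globally generated cotangent bundle. Let $\omega\neq0$ be a canonical form on $X$ coming from $\bigwedge^nV^*$. It descends to $X'$. If $Y$ is the normalized canonical image, every canonical form on $X$ is the product of $\omega$ and an element of $\C(Y)$, so it descends too. Then $X=X'$ by Lemma \ref{etale}.
\end{proof}

\begin{rmk}\label{orders}
Let $\zeta$ be a root of unity which preserves a lattice in a non-zero complex vector space. Then $\zeta+\bar\zeta$ is rational, so $\zeta$ has order $1,2,3,4$ or $6$. If the order is at least $3$, the lattice is a free $\Z[\zeta]$-module, and the quotient torus is a power of $\C/\Z[\zeta]$. This applies to the ratio of an automorphism of $X$ which is a homothety. Indeed, such an automorphism has finite order, and its ratio preserves the lattice of periods of $da$, which has finite index in $\Lambda$.
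\end{rmk}

\begin{proof}[Proof of Theorem \ref{gauss}]
Consider a factorization with $f$ quasi-\'etale. Lemmas \ref{homothety} and \ref{galois} apply to it. The local symmetries of $X\to X'$ preserve $da$, so they are restrictions of translations of $A$. These translations preserve $X$, hence they are trivial. So $X=X'$, and $f$ is the quotient by a subgroup of $H$.

If in addition $f$ factors through $X/H$, this subgroup is $H$ itself. By Theorem \ref{key}, a field between $\C(\gamma(X))$ and $\C(X/H)$ is therefore equal to $\C(X/H)$, unless $X$ is a divisor and the field is $\C(\PR^n)$. Both claims follow, since a covering has primitive monodromy exactly when it has no proper intermediate field.
\end{proof}

\begin{prop}\label{indecomposable}
Let $X$ be an indecomposable variety of dimension $n\geq2$, immersed by its Albanese map, which is not a theta divisor. Let $f\colon X\to Y$ be the map onto the normalization of the canonical image. Then $f$ is quasi-\'etale, and it is the quotient by a cyclic group $G$ of homotheties, which are determined by their ratios.
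\end{prop}

\begin{proof}
The Gauss map factors through $f$. By Theorem \ref{key} and Lemmas \ref{homothety} and \ref{galois}, it suffices to exclude the case $q=n+1$, $Y=\PR^n$. In that case $K_X=f^*\OC(1)$, and all its sections come from $Y$, so $p_g=n+1$. The normal bundle of the immersion is $K_X$, and we have exact sequences
\[
0\longrightarrow\Omega_X^{p-1}\otimes K_X^{-1}\longrightarrow\textstyle\bigwedge^pV^*\otimes\OC_X\longrightarrow\Omega^p_X\longrightarrow0 .
\]
Twist them by $\alpha\in\Pic^0(X)$. By Serre duality, Hodge symmetry and Nakano vanishing,
\[
h^{n-p}(K_X\otimes\alpha)=h^0(\Omega_X^p\otimes\alpha)=\binom{n+1}{p}h^0(\alpha)\qquad\text{for }p<n .
\]
This vanishes for non-trivial $\alpha$, and it gives $\chi(K_X)=\sum_{p=0}^n(-1)^{n-p}\binom{n+1}p=1$. By Theorem \ref{GV} c), the finite morphism $a$ is birational onto a normal divisor defining a principal polarization. So $X$ is a theta divisor, contrary to our assumption.
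\end{proof}

The holomorphic Lefschetz formula gives a further restriction on $G$.

\begin{lem}\label{lefschetz}
Let $\sigma$ be an automorphism of an immersed variety $X$ which is a homothety of ratio $\zeta\neq1$, and assume $\phi_X\circ\sigma=\phi_X$. Then the number of fixed points of $\sigma$ is
\begin{equation}\label{fixed}
(1-\zeta)^n\sum_{p=0}^n(-\bar\zeta)^p\,h^{p,0}.
\end{equation}
If $n=2$, then $\zeta=-1$.
\end{lem}

\begin{proof}
The map $\sigma^*$ is a scalar on $H^0(X,K_X)$. Looking at the image of $\bigwedge^nV^*$, we see that the scalar is $\zeta^n$. If $\omega$ is a holomorphic $p$-form, then $(\sigma^*\omega-\zeta^p\omega)\wedge\eta=0$ for all $\eta\in\bigwedge^{n-p}V^*$, and so $\sigma^*\omega=\zeta^p\omega$. Hence $\sigma^*=\bar\zeta^p$ on $H^p(X,\OC_X)$. The differential of $\sigma$ at a fixed point is $\zeta\cdot\id$, so \eqref{fixed} is the holomorphic Lefschetz formula. For $n=2$ this number equals $|1-\zeta|^2(q-\zeta-p_g\bar\zeta)$. It is real and $p_g>1$, so $\zeta$ is real.
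\end{proof}

\section{On the canonical map of a smooth ample divisor}\label{div}

In this section $X\subset A$ is a smooth ample divisor of type $(d_1,\dots,d_g)$, with $g=n+1\geq3$. We put $L=\OC_A(X)$ and view its sections as rational functions. By the Lefschetz theorem $A=\Alb(X)$, and $h^{p,0}=\binom gp$ for $p<n$. Restriction of forms and the Poincar\'e residue give
\begin{equation}\label{residue}
H^0(X,K_X)\cong\textstyle\bigwedge^nV^*\ \oplus\ \bigl(H^0(A,L)/\C\bigr)\otimes\bigwedge^gV^*
\end{equation}
(see \cite[Proposition 1.1]{Ces}). In particular $p_g=n+d$. We denote by $K(L)\cong\bigoplus(\Z/d_i)^2$ the group of translations which preserve $L$.

\begin{lem}\label{heisenberg}
Let $\sigma$ be a group automorphism of $A$ of finite order which preserves an effective ample divisor $X$, not necessarily smooth. Let $t$ be the trace of $\sigma^*$ on $H^0(A,L)$. Then $|t|^2$ is either $0$ or the order of the subgroup $K(L)^\sigma$ of fixed elements.
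\end{lem}

\begin{proof}
The theta group of $L$ acts irreducibly on $H^0(A,L)$ (see \cite[Chapter 6]{BL}), and $K(L)$ has order $d^2$. So any lifts $U_k$ of the elements $k\in K(L)$ form a basis of $\End H^0(A,L)$. Conjugation by $\sigma^*$ has trace $|t|^2$, and it sends $U_k$ to a multiple of $U_{\sigma^{-1}k}$. For $k\in K(L)^\sigma$ the multipliers form a character of $K(L)^\sigma$, and $|t|^2$ is the sum of its values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisors}]
If $d=1$, then $\phi_X=\gamma$ has degree $L^g=g!$. Assume $d\geq2$. By Remark \ref{indecrmk} and Proposition \ref{indecomposable}, the degree of $\phi_X$ is the order of a cyclic group $G$ of homotheties.

A homothety $\sigma$ of $X$ of ratio $\zeta\neq1$ extends to $A=\Alb(X)$. It has a fixed point there, which we take as the origin, so that $\sigma(z)=\zeta z$. By \eqref{residue}, we have $\phi_X\circ\sigma=\phi_X$ if and only if
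\begin{equation}\label{eigen}
\sigma^*\text{ acts on }H^0(A,L)/\C\text{ as the scalar }\bar\zeta .
\end{equation}
For $\zeta=-1$ this is the definition of a hyperelliptic divisor. To prove the first statement, it remains by Remark \ref{orders} to show that $G$ has no element of order $3$ or $4$.

Let $\sigma$ be such an element, and put $\mu=1-\bar\zeta$. By \eqref{eigen} the trace of $\sigma^*$ on $H^0(A,L)$ is $t=1+(d-1)\bar\zeta$, so $|t|=|d-\mu|$. The number \eqref{fixed} equals
\[
|\mu|^{2n}\mu+\mu^n(d-\mu).
\]
Since it is real, we obtain
\begin{equation}\label{bound}
|t|^2\geq|\mu|^{2n}(\im\mu)^2 .
\end{equation}
If $\sigma$ has order $3$, then $K(L)^\sigma$ is a $3$-group and $|t|^2=d^2-3d+3$. This number is never divisible by $9$, so $|t|^2\leq3$ by Lemma \ref{heisenberg}. But \eqref{bound} gives $|t|^2\geq3^{n+1}/4>3$. If $\sigma$ has order $4$, then $K(L)^\sigma$ is a $2$-group and $|t|^2=(d-1)^2+1$. This number is never divisible by $4$, so $|t|^2\leq2$. But \eqref{bound} gives $|t|^2\geq2^n>2$. Both cases are impossible.

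\smallskip
Now let $X$ be hyperelliptic, and let $s$ be the number of even $d_i$. The trace of $(-1)^*$ is $2-d$. By Lemma \ref{heisenberg}, either $d=2$ or $d=2+2^s$. In the second case $s\leq1$, because $2^s$ divides $d$. So the type is $(1,\dots,1,d)$ with $d\in\{2,3,4\}$. Only finitely many involutions $z\mapsto c-z$ preserve a given $L$, and each has at most two eigenspaces on $H^0(A,L)$. So $|L|$ contains finitely many hyperelliptic divisors.

\smallskip
It remains to construct smooth examples. For $\tau$ in the Siegel space $\mathcal H_g$, let $A_\tau$ be the quotient of $\C^g$ by the lattice $\tau\Z^g\oplus\operatorname{diag}(1,\dots,1,d)\Z^g$. A basis of theta functions for its polarization is
\[
\theta_j(z,\tau)=\sum_{l\in\Z^g+\frac jde_g}\exp\bigl(\pi i\,{}^tl\tau l+2\pi i\,{}^tlz\bigr),\qquad j\in\Z/d,
\]
and $\theta_j(-z,\tau)=\theta_{-j}(z,\tau)$. For $d=3,4$ the odd theta functions are the multiples of $\theta:=\theta_1-\theta_{-1}$. For $d=2$ the involution $z\mapsto e_g-z$ fixes $\theta:=\theta_0$ and changes the sign of $\theta_1$. In all three cases the divisor of $\theta$ is hyperelliptic.

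We show that it is smooth for general $\tau$, by the classical heat equation argument (compare \cite{AM}). Let $S_r\subset\C^g\times\mathcal H_g$ be the set where $\theta(\cdot,\tau)$ has multiplicity at least $r$. Its image in $\mathcal H_g$ is a closed analytic set. Suppose that $S_2$ maps onto $\mathcal H_g$, and let $r\geq2$ be the largest integer for which $S_r$ does. Over some open set, $S_r$ has a holomorphic section $z(\tau)$. For $|I|=r-2$, differentiate the identity $\partial_z^I\theta(z(\tau),\tau)=0$ with respect to $\tau_{ij}$. The $z$-derivatives of order $r-1$ vanish at $z(\tau)$, and $\partial\theta/\partial\tau_{ij}$ is a non-zero multiple of $\partial^2\theta/\partial z_i\partial z_j$. So all $z$-derivatives of order $r$ vanish at $z(\tau)$. The image of $S_{r+1}$ then contains an open set, which contradicts the choice of $r$.
\end{proof}

\begin{ex}
By \eqref{fixed}, the involution of a smooth hyperelliptic divisor has $2^{2n+1}+2^n(d-2)$ fixed points. For $n=2$ and $d=2$ we recover the $32$ nodes of the canonical image found by Catanese and Schreyer \cite{CS}. The types $(1,1,3)$ and $(1,1,4)$ give $36$ and $40$ nodes.
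\end{ex}

\section{On the canonical map of an arbitrary immersed variety}\label{general}

We now drop the assumption of indecomposability. A local symmetry of the canonical map splits as a product along the factors $X_i$ of Proposition \ref{decomposition}, and the results of Section \ref{indec} apply to each of them. The only difficulty is that some $X_i$ may be a theta divisor without being a direct factor of $X$. In that case we find an additional canonical form, which allows us to apply Theorem \ref{key} once more.

\begin{thm}\label{final}
Let $X$ be immersed by its Albanese map, and assume that no direct factor of $X$ is a theta divisor. Let $X\to X_1\times\dots\times X_k$ and $V=\bigoplus V_i$ be as in Proposition \ref{decomposition}. Then the normalization of the canonical image is $X/G$, where $G$ acts faithfully on $V$, and by scalars on each $V_i$. These scalars are $\pm1$ if $X_i$ is a curve.
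\end{thm}

\begin{proof}
Let $\sigma\colon U\to U'$ be a local symmetry of $\phi_X$. By Lemma \ref{galois} it suffices to prove that $\sigma$ is affine, with linear part of the stated form.

After shrinking $U$, we may use $p$ to identify $U$ with a product $\prod U_i$ of small balls $U_i\subset X_i$, and $U'$ with an open subset of another such product $\prod U_i'$. We may also assume that the Gauss map $\gamma_i$ of $X_i$ is an embedding on $U'_i$. Since $\sigma$ preserves $\gamma=\bigoplus\gamma_i$, it is a product of open embeddings $\sigma_i\colon U_i\to U'_i$ with $\gamma_i\circ\sigma_i=\gamma_i$. We must show that each $\sigma_i$ is a homothety.

Choose non-zero canonical forms $\omega_i$ on $X_i$, and put $\omega=\omega_1\boxtimes\dots\boxtimes\omega_k$. For every $\eta\in H^0(X,K_X)$ the function $\eta/\omega$ is invariant under $\sigma$. Apply this to the forms obtained from $\omega$ by replacing $\omega_i$ with another canonical form on $X_i$. It follows that $\sigma_i$ is a local symmetry of $\phi_{X_i}$. If $X_i$ is a curve, then $\sigma_i$ is the identity or the hyperelliptic involution, so it is a homothety of ratio $\pm1$. If $n_i\geq2$ and $X_i$ is not a theta divisor, then $\sigma_i$ is a homothety by Proposition \ref{indecomposable}.

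Suppose finally that $X_1=\Theta$ is a theta divisor. By the Lefschetz theorem $\Lambda_1=\pi_1(\Theta)$ is abelian. The group $\Pi=\pi_1(X)$ has finite index in $\Lambda_1\times\pi_1(X_2\times\dots\times X_k)$. Let $\Pi_2$ be its projection to the second factor, and let $W$ be the corresponding \'etale cover of $X_2\times\dots\times X_k$ (a point if $k=1$). We have $\Lambda_1\times\Pi_2=\Lambda_1\cdot\Pi$, and $\Lambda_1$ is central. So $X\to\Theta\times W$ is a Galois \'etale cover whose group is a quotient of $\Lambda_1$. This group is not trivial, because $\Theta$ is not a direct factor of $X$.

A non-trivial character of this group gives a torsion line bundle $\alpha\boxtimes\beta$ on $\Theta\times W$ which becomes trivial on $X$, and such that $\alpha$ is not trivial. By Lemma \ref{etale} there are non-zero sections $s$ of $K_\Theta\otimes\alpha$ and $s'$ of $K_W\otimes\beta$. Their product $\eta=s\boxtimes s'$ is a canonical form on $X$.

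Let $\Theta'\to\Theta$ be the cyclic \'etale cover defined by $\alpha$. It is an indecomposable variety immersed in $\Alb(\Theta)$, and $s$ is a canonical form on it. The rational function $\psi=s/\omega_1$ on $\Theta'$ is not invariant under the deck transformations. Lift $U_1$, $U_1'$ and $\sigma_1$ to $\Theta'$. On $U$, and likewise on $U'$, the function $\eta/\omega$ is the product of $\psi(x_1)$ and a non-zero meromorphic function of $x_2,\dots,x_k$. Since it is invariant under $\sigma$, separation of variables gives
\[
\psi\circ\sigma_1=c\,\psi\qquad\text{for some }c\in\C^*.
\]

Embed $\C(\PR^{n_1})$ in $\C(\Theta')$ by the Gauss map, and let $F=\C(\PR^{n_1})(\psi)$. Composition with $\sigma_1$ fixes $\C(\PR^{n_1})$ and sends $\psi$ to $c\psi$, so it defines an automorphism of $F$. Let $Y$ be the normalization of $\PR^{n_1}$ in $F$. We obtain a factorization $\Theta'\xrightarrow{f}Y\xrightarrow{h}\PR^{n_1}$ of the Gauss map, and an automorphism $\epsilon$ of $Y$ with $h\circ\epsilon=h$ and $f\circ\sigma_1=\epsilon\circ f$. The map $h$ is not an isomorphism, because $\psi\notin\C(\Theta)$. So $f$ is quasi-\'etale by Theorem \ref{key}, and $\sigma_1$ is a homothety by Lemma \ref{homothety}.
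\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Claim 1) is contained in Theorem \ref{final}. Claim 2) follows from Proposition \ref{indecomposable}, Remark \ref{orders} and Lemma \ref{lefschetz}.

For 3), write $X$ as a product of theta divisors and of a variety $X_0$, possibly a point, which has no such direct factor. The degree of the canonical map is multiplicative on products. Apply Theorem \ref{final} to $X_0$. The scalars by which $G$ acts on $V_i$ preserve the lattice $\Lambda\cap V_i$. By Remark \ref{orders} they form a group of order at most $6$, and the order is at most $2$ if $n_i=1$. In either case it is at most $(n_i+1)!$. Therefore
\[
\deg\phi_X\leq\prod_j(m_j+1)!,
\]
where the $m_j$ are the dimensions of the theta divisors and of the indecomposable factors of $X_0$, so that $\sum m_j=n$. If there are at least two factors, this product is smaller than $(n+1)!$. If there is only one and $X$ is not a theta divisor, then by 2) the degree is at most $2$ for $n=2$ and at most $6$ for $n\geq3$. This is again smaller than $(n+1)!$.
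\end{proof}

\begin{rmk}
Global generation of $\Omega^1_X$ cannot be weakened to generation at the general point. Let $C$ be a hyperelliptic curve of genus at least $4$. The cotangent bundle of the symmetric square $C^{(2)}$ is globally generated outside one rational curve. Its canonical map is the covering $C^{(2)}\to(\PR^1)^{(2)}=\PR^2$ followed by an embedding, and this covering has degree $4$ and is not Galois. Indecomposability cannot be omitted from Theorem \ref{gauss} either, as a product of two theta divisors shows.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AM} A. Andreotti and A. L. Mayer, On period relations for abelian integrals on algebraic curves. \emph{Ann. Scuola Norm. Sup. Pisa} 21 (1967), 189--238.

\bibitem{BLNP} M. A. Barja, M. Lahoz, J. C. Naranjo and G. Pareschi, On the bicanonical map of irregular varieties. \emph{J. Algebraic Geom.} 21 (2012), 445--471.

\bibitem{Bea} A. Beauville, L'application canonique pour les surfaces de type g\'en\'eral. \emph{Invent. Math.} 55 (1979), 121--140.

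\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}. Springer, 1987.

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}. Second edition, Springer, 2004.

\bibitem{BO} P. Bor\'owka and A. Ortega, Hyperelliptic curves on $(1,4)$ polarised abelian surfaces. arXiv:1708.01270.

\bibitem{BS} P. Bor\'owka and G. K. Sankaran, Hyperelliptic genus 4 curves on abelian surfaces. arXiv:1606.09301.

\bibitem{Cat} F. Catanese, General birationality and hyperelliptic theta divisors. arXiv:2310.09548.

\bibitem{CC} F. Catanese and L. Cesarano, Canonical maps of general hypersurfaces in abelian varieties. \emph{Electron. Res. Arch.} 29 (2021); arXiv:2004.08303.

\bibitem{CD} F. Catanese and A. J. Di Scala, A characterization of varieties whose universal cover is the polydisk or a tube domain. \emph{Math. Ann.} 356 (2013), 419--438.

\bibitem{CS} F. Catanese and F.-O. Schreyer, Canonical projections of irregular algebraic surfaces. In \emph{Algebraic geometry}, de Gruyter, 2002, 79--116.

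\bibitem{Ces} L. Cesarano, Very ampleness of the canonical bundle of surfaces of type $(1,2,2)$ on abelian threefolds. arXiv:1808.05302.

\bibitem{Deb} O. Debarre, Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of abelian varieties. \emph{J. Reine Angew. Math.} 467 (1995), 187--197. Numbering as in arXiv:alg-geom/9412004.

\bibitem{EL} L. Ein and R. Lazarsfeld, Singularities of theta divisors and the birational geometry of irregular varieties. \emph{J. Amer. Math. Soc.} 10 (1997), 243--258.

\bibitem{GL} M. Green and R. Lazarsfeld, Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville. \emph{Invent. Math.} 90 (1987), 389--407.

\bibitem{GH} P. Griffiths and J. Harris, Algebraic geometry and local differential geometry. \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 355--452.

\bibitem{Kob} S. Kobayashi, The first Chern class and holomorphic tensor fields. \emph{Nagoya Math. J.} 77 (1980), 5--11.

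\bibitem{Kr} T. Kr\"amer, Cubic threefolds, Fano surfaces and the monodromy of the Gauss map. arXiv:1501.00226.

\bibitem{Mat} Y. Matsushima, On the first Betti number of compact quotient spaces of higher-dimensional symmetric spaces. \emph{Ann. of Math.} 75 (1962), 312--330.

\bibitem{Ran} Z. Ran, The structure of Gauss-like maps. \emph{Compositio Math.} 52 (1984), 171--177.

\bibitem{Zak} F. L. Zak, \emph{Tangents and secants of algebraic varieties}. Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
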